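\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Example*}{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A Short Proof of the Gauge Invariance of Higher Derived Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo and Sch\"atz proved that a gauge transformation changes the
$L_\infty$-algebra of higher derived brackets only by an isomorphism. We give
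a closed formula for this isomorphism and verify it by induction on the length
of a monomial. The argument applies to every Lie algebra morphism that
preserves the kernel of the projection, a generality conjectured by the same
authors.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V1,V2} Th.~Voronov attached an $L_\infty$-algebra to a Maurer--Cartan
element and a decomposition $\frh=\fra\oplus\frp$ of a graded Lie algebra into
two subalgebras, the first of them abelian. For a submanifold of a Poisson
manifold \cite{OP,CF} such a decomposition comes from a tubular neighbourhood,
and one wants the result to be independent of it. This led Cattaneo and
Sch\"atz to the main result of \cite{CS}: a flow $\phi_t$ of automorphisms of
$\frh$ preserving $\frp$, formal or not, induces $L_\infty$-isomorphisms.

Their proof derives a differential equation for the brackets and a second one
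for the isomorphism. The latter is solved by a recursive formula, which is
checked in a combinatorial appendix. A uniqueness argument for a third
equation then shows that the solution intertwines the brackets.

The point of this note is that the isomorphism can be written down at once.
The derived brackets of an element $z\in\frh$ form a coderivation $Q_z$ of the
symmetric algebra $S(\fra)$, and we set
\[
U_\phi(x_1\cdots x_n)=Q_{\phi x_1}\cdots Q_{\phi x_n}(1).
\]
That $U_\phi$ respects the coproduct and the brackets follows by adding one
factor at a time (subsection~\ref{s:proof}). The only input is Voronov's
identity $[Q_y,Q_z]=Q_{[y,z]}$, which already underlies the statement of the
theorem, and which we reprove in a few lines in the same way
(Lemma~\ref{l:V}). The flow serves only to check that $\phi_t(\frp)=\frp$. So
we also obtain the extension to arbitrary morphisms conjectured in \cite{CS}
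after Theorem~3.2 (Theorem~\ref{t:general} below), and the geometric
application no longer needs an isotopy (Section~\ref{s:app}). The Appendix
clarifies the uniqueness hypothesis of \cite{CS}.

Two other approaches to derived brackets bear on the question. Bandiera
\cite{Ba1} obtains them by homotopy transfer, and recovers in this way the
independence of choices for coisotropic submanifolds
\cite[Example~6.6]{Ba1}. Closest to this note is the work of Bordemann
\cite{Bo}, who obtains them from the induced module
$\mathcal U(\frh)/\mathcal U(\frh)\frp$. Invariance can be read off from that
description, once the module has been identified with the coalgebra $S(\fra)$
by the graded Poincar\'e--Birkhoff--Witt theorem and the action has been
matched with Voronov's formula. The idea of getting changes of coordinates
from the universal property of such a module goes back to Blattner's proof
\cite{Bl} of the Guillemin--Sternberg realization theorem \cite{GS}; see
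\cite{Dr}. We use this idea too. Our simplification is to check the required
property directly on $S(\fra)$, so that the enveloping algebra, the
Poincar\'e--Birkhoff--Witt theorem and the comparison of two constructions all
drop out. Coalgebra maps defined by applying a product of coderivations to $1$
are also familiar from pre-Lie algebras \cite{OG,Ba2}.

\section{Derived brackets as operators}

We fix notation and establish the commutation rules of derived brackets.

\subsection{Preliminaries}

We work with $\mathbb Z$-graded modules over a commutative
$\mathbb Q$-algebra, such as $\R$ or $\R[[t]]$. Elements appearing in signs
are homogeneous, tensor products obey the Koszul rule, and commutators of
operators are graded.

Let $S(V)=\bigoplus_{n\ge0}S^n(V)$ be the free graded commutative algebra on
$V$ and $\pr\colon S(V)\to V$ the projection. The coproduct
$\Delta w=\sum w_{(1)}\otimes w_{(2)}$ is the algebra morphism with
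$\Delta x=x\otimes1+1\otimes x$ for $x\in V$. For a homogeneous linear map
$D\colon S(V)\to V$, the operator
\begin{equation}\label{e:coder}
Q(w)=\sum D(w_{(1)})\,w_{(2)}
\end{equation}
is the unique coderivation with $\pr Q=D$. Here coderivation means
$\Delta Q=(Q\otimes\id+\id\otimes Q)\Delta$. An \textsf{$L_\infty$-structure}
on $V$ is a coderivation $Q$ of degree $1$ with $Q^2=0$, where $Q(1)\neq0$ is
allowed. An \textsf{$L_\infty$-morphism} $(V,Q)\to(V',Q')$ is a coalgebra
morphism $U\colon S(V)\to S(V')$ of degree $0$ with $U(1)=1$ and $UQ=Q'U$.

\subsection{V-algebras and their coderivations}

\begin{Definition}
A \textsf{V-algebra} is a graded Lie algebra $\frh$ with a module
decomposition $\frh=\fra\oplus\frp$, where $\fra$ and $\frp$ are graded
subalgebras and $[\fra,\fra]=0$. We write $\Pi$ for the projection onto $\fra$
along $\frp$. An \textsf{adapted derivation} is a derivation
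$E=\hat E+[P,\cdot]$, given together with $P\in\frh$ and the derivation
$\hat E$, such that $\hat E(\frp)\subset\frp$.
\end{Definition}

Let $\Der(\frh,\frp)$ be the graded Lie algebra of derivations preserving
$\frp$. Adapted derivations are the elements $(\hat E,P)$ of the semidirect
product
\[
\frg:=\Der(\frh,\frp)\ltimes\frh
=\fra\oplus\bigl(\Der(\frh,\frp)\ltimes\frp\bigr).
\]
This is a V-algebra which contains $\frh$ and has the same abelian part. In it
we have $\Pi E=\Pi P$ and $[E,z]=E(z)$ for $z\in\frh$.

The \textsf{higher derived brackets} of $z\in\frg$ are the components of the
map $D_z\colon S(\fra)\to\fra$ given by
\[
D_z(1)=\Pi z,\qquad D_z(x_1\cdots x_n)=\Pi[\dots[[z,x_1],x_2],\dots,x_n].
\]
The last expression is graded symmetric by the Jacobi identity, as
$[\fra,\fra]=0$. Let $Q_z$ be the coderivation \eqref{e:coder} defined by
$D_z$. For $z\in\frg$, $x\in\fra$ and $w\in S(\fra)$ we have
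\begin{equation}\label{e:rules}
Q_z(1)=\Pi z,\qquad Q_x(w)=xw,\qquad [Q_z,Q_x]=Q_{[z,x]}.
\end{equation}
The first rule is the definition, and the second holds because $D_x$ vanishes
on $S^n(\fra)$ for $n\ge1$. For the third, insert
$\Delta(xw)=(x\otimes1+1\otimes x)\Delta w$ into \eqref{e:coder} and use
$D_z(xw_{(1)})=D_{[z,x]}(w_{(1)})$. This gives
$Q_z(xw)=Q_{[z,x]}(w)+(-1)^{|z||x|}x\,Q_z(w)$, as required.

The following identity is due to Voronov \cite{V1,V2}; for this form of it see
also \cite[Theorem~1.2]{Ba1}.

\begin{Lemma}\label{l:V}
$[Q_y,Q_z]=Q_{[y,z]}$ for all $y,z\in\frg$.
\end{Lemma}

\begin{proof}
Put $R(y,z)=[Q_y,Q_z]-Q_{[y,z]}$. By \eqref{e:rules}, $R(y,z)=0$ if $y$ or $z$
lies in $\fra$. If both lie in the subalgebra $\Ker\Pi$, then $Q_y$, $Q_z$ and
$Q_{[y,z]}$ annihilate $1$. By bilinearity, $R(y,z)(1)=0$ for all $y,z$. For
$x\in\fra$, the Jacobi identity and \eqref{e:rules} give
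\[
[R(y,z),Q_x]=R(y,[z,x])-(-1)^{|y||z|}R(z,[y,x]).
\]
So if all the operators $R(y,z)$ annihilate $w$, they all annihilate $xw$. By
induction they annihilate every monomial.
\end{proof}

In particular, a Maurer--Cartan element, that is, an $E\in\frg$ of degree $1$
with $[E,E]=0$, defines an $L_\infty$-structure $Q_E$ on $\fra$.

\begin{Remark}
One may instead ask only that $E\circ E=0$ on $\frh$. Then
$\pr Q_E^2=\frac12D_{[E,E]}$ vanishes on $S^n(\fra)$ for $n\ge1$, which is
what \cite[Definition~2.2]{CS} requires. Everything below holds with either
convention, since the proofs never use the Maurer--Cartan equation.
\end{Remark}

\section{Induced isomorphisms}

Let $\frh$ be a V-algebra over $\R$ and $E=\hat E+[P,\cdot]$ a Maurer--Cartan
element. Consider derivations $m_t$ of degree $0$ and automorphisms $\phi_t$
with
\begin{equation}\label{e:flow}
\frac{\dd}{\dd t}\phi_t=m_t\phi_t,\qquad\phi_0=\id,\qquad
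\Pi m_t\Pi=\Pi m_t.
\end{equation}
In the \emph{formal setting} they are $\R[[t]]$-linear operators on the
V-algebra $\frh[[t]]$, and $\R$ may be replaced by any field of characteristic
$0$. In the \emph{analytical setting} they are families of operators on $\frh$
indexed by $t\in[0,1]$; of the derivative we need only that it commutes with
$\Pi$. When $\phi_t$ maps $\Ker\Pi$ onto itself,
\[
E_t:=\phi_t\hat E\phi_t^{-1}+[\phi_tP,\cdot]
\]
is again a Maurer--Cartan element. We denote its $L_\infty$-algebra by
$\fra[[t]]_t$ or $\fra_t$, according to the setting, and that of $E$ by
$\fra[[t]]_0$ or $\fra_0$. The results to be proved are
\cite[Theorems~3.1 and~3.2]{CS}:

\begin{Theorem}\label{t:formal}
In the formal setting, $\phi_t(\frp[[t]])=\frp[[t]]$, and there is a natural
$L_\infty$-isomorphism $\fra[[t]]_0\to\fra[[t]]_t$.
\end{Theorem}

\begin{Theorem}\label{t:analytic}
In the analytical setting, assume that the equation
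\begin{equation}\label{e:cauchy}
\frac{\dd}{\dd t}\lambda_t=\Pi m_t\lambda_t,\qquad\lambda_t\in\fra,
\end{equation}
has unique solutions: a solution vanishing at one time vanishes identically.
Then $\phi_t(\frp)=\frp$ for all $t$. Whenever this equality holds, there are
natural $L_\infty$-isomorphisms $\fra_s\to\fra_t$ for all $s,t\in[0,1]$.
\end{Theorem}

In \cite{CS} the uniqueness hypothesis is written with initial time $0$, and
is taken to give $\phi_t(\frp)=\frp$. That equality is all we use. The
Appendix shows that it cannot be dispensed with, and what remains true under
uniqueness from time $0$ alone.

Both theorems follow from an algebraic statement, which also says what
``natural'' means. Let $\frh'=\fra'\oplus\frp'$ be a second V-algebra, whose
data carry a prime, and $\phi\colon\frh\to\frh'$ a morphism of graded Lie
algebras. As in \cite[\S2.3]{CS}, call adapted derivations $E\in\frg$ and
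$E'\in\frg'$ of the same degree \textsf{$\phi$-related} if
\[
E'\circ\phi=\phi\circ E\qquad\text{and}\qquad\Pi'P'=\Pi'\phi P.
\]
For example, every $z\in\frh$ is $\phi$-related to $\phi z$.

\begin{Theorem}\label{t:general}
Let $\phi\colon\frh\to\frh'$ be a morphism of graded Lie algebras with
$\phi(\frp)\subset\frp'$. Then
\begin{equation}\label{e:U}
U_\phi(1)=1,\qquad
U_\phi(x_1\cdots x_n)=Q'_{\phi x_1}\cdots Q'_{\phi x_n}(1)
\end{equation}
defines a coalgebra morphism $S(\fra)\to S(\fra')$, and
\begin{equation}\label{e:main}
U_\phi\,Q_E=Q'_{E'}\,U_\phi
\end{equation}
for all $\phi$-related $E,E'$. Moreover $U_{\id}=\id$ and
$U_{\psi\phi}=U_\psi U_\phi$. In particular, $U_\phi$ is invertible if $\phi$
is bijective and $\phi(\frp)=\frp'$.
\end{Theorem}

\subsection{The algebraic argument}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
By Lemma~\ref{l:V}, $[Q'_{\phi x},Q'_{\phi y}]=Q'_{\phi[x,y]}=0$ for
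$x,y\in\fra$. Hence $U=U_\phi$ is well defined, and by construction
\begin{equation}\label{e:step}
U\,Q_x=Q'_{\phi x}\,U\qquad(x\in\fra).
\end{equation}

The identity $\Delta Uw=(U\otimes U)\Delta w$ holds for $w=1$. It passes from
$w$ to $xw=Q_xw$ by \eqref{e:step}, since $Q_x$ and $Q'_{\phi x}$ are
coderivations:
\[
\Delta U(xw)=(Q'_{\phi x}\otimes\id+\id\otimes Q'_{\phi x})(U\otimes U)\Delta w
=(U\otimes U)\Delta(xw).
\]
The counit is preserved too, as the values of \eqref{e:coder} have no constant
term.

We prove \eqref{e:main} on monomials by induction on their length, for all
related pairs simultaneously. Since $\phi(P-\Pi P)\in\frp'$, we have
\[
UQ_E(1)=U(\Pi P)=\Pi'\phi\,\Pi P=\Pi'\phi P=\Pi'P'=Q'_{E'}U(1).
\]
Suppose \eqref{e:main} holds on $w$. Let $x\in\fra$ and
$\varepsilon=(-1)^{|E||x|}$. Then
\begin{align*}
UQ_E(xw)&=UQ_{E(x)}w+\varepsilon\,UQ_xQ_Ew\\
&=Q'_{E'(\phi x)}Uw+\varepsilon\,Q'_{\phi x}Q'_{E'}Uw\\
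&=Q'_{E'}Q'_{\phi x}Uw=Q'_{E'}U(xw).
\end{align*}
The first line is \eqref{e:rules}. The second uses \eqref{e:step} and the
induction hypothesis for two pairs: $E$ and $E'$, and $E(x)$ and
$\phi E(x)=E'(\phi x)$. The third uses Lemma~\ref{l:V} and \eqref{e:step}.

Finally, $U_{\id}=\id$ by \eqref{e:rules}. If $\psi\colon\frh'\to\frh''$ is a
morphism with $\psi(\frp')\subset\frp''$, then \eqref{e:main} gives
$U_\psi Q'_{\phi x}=Q''_{\psi\phi x}U_\psi$. Applying $U_\psi$ to \eqref{e:U}
therefore yields $U_\psi U_\phi=U_{\psi\phi}$.
\end{proof}

\subsection{Gauge flows}\label{s:flows}

\begin{proof}[Proof of Theorems~\ref{t:formal} and~\ref{t:analytic}]
Suppose that $\phi_t$ maps $\Ker\Pi$ onto itself. Since $E$ and $E_t$ are
$\phi_t$-related, Theorem~\ref{t:general} shows that $U_{\phi_t}$ is an
$L_\infty$-isomorphism from $Q_E$ to $Q_{E_t}$. In the analytical setting
$U_{\phi_t\phi_s^{-1}}$ is then an isomorphism $\fra_s\to\fra_t$. It remains
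to check the condition on $\Ker\Pi$.

In the formal setting write $m_t=\sum m^{(j)}t^j$ and
$\phi_t=\sum\phi^{(j)}t^j$. By \eqref{e:flow} each $m^{(j)}$ preserves $\frp$,
$\phi^{(0)}=\id$, and $(j+1)\phi^{(j+1)}=\sum_{i\le j}m^{(i)}\phi^{(j-i)}$. So
$\phi_t$ preserves $\frp[[t]]$, and so does its inverse
$\sum_{j\ge0}(\id-\phi_t)^j$.

In the analytical setting let $z\in\frh$. By \eqref{e:flow}, the curve
$\lambda_t=\Pi\phi_tz$ solves \eqref{e:cauchy}. By uniqueness, $z\in\frp$ if
and only if $\phi_tz\in\frp$. As $\phi_t$ is bijective, $\phi_t(\frp)=\frp$.
\end{proof}

The next two remarks are not needed for the proof. They show that we have
found the same isomorphism as \cite{CS}.

\begin{Remark}
Let $U^n$ be the restriction of $\pr U_\phi$ to $S^n(\fra)$, so that
$U^1=\Pi'\phi|_\fra$. A coalgebra morphism sends a monomial to the sum, over
all partitions of its factors into blocks, of the products of its components
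on the blocks. Applying $\pr$ to \eqref{e:step} thus gives, for $n\ge2$,
\[
U^n(x_1\cdots x_n)=\sum\pm\,
\Pi'[\dots[\phi x_1,U^{\mu_1}(x_{B_1})],\dots,U^{\mu_k}(x_{B_k})].
\]
Here $\{B_1,\dots,B_k\}$ runs over the partitions of $\{2,\dots,n\}$,
$\mu_i=|B_i|$, $x_B=\prod_{j\in B}x_j$, and the sign is the Koszul sign.
Averaging over the $n$ choices of first argument and summing over permutations
instead of partitions produces the weights $1/(n\,k!\,\mu_1!\cdots\mu_k!)$.
This is the recursion of \cite[\S3.2]{CS}.
\end{Remark}

\begin{Remark}
Put $M=Q_{m_t}$, with $m_t\in\Der(\frh,\frp)\subset\frg$. Then $M(1)=0$, and
$Q_{m_t\phi_tx}=[M,Q_{\phi_tx}]$ by Lemma~\ref{l:V}. If the Leibniz rule is
available, as in \cite{CS}, the derivative of \eqref{e:U} telescopes to
$\frac{\dd}{\dd t}U_{\phi_t}=MU_{\phi_t}$. This is the equation to which the
appendix of \cite{CS} is devoted.
\end{Remark}

\section{Applications}\label{s:app}

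Since no path of automorphisms is required, we may take for $\phi$ the
identity of a Lie algebra that carries two different splittings.

\begin{Corollary}\label{c:complement}
Let $\frp\subset\frh$ be a graded Lie subalgebra and
$E\in\Der(\frh,\frp)\ltimes\frh$ a Maurer--Cartan element. The
$L_\infty$-structures induced by $E$ on any two abelian complements
$\fra_i,\fra_j$ of $\frp$ are related by a canonical isomorphism $U_{ji}$. Its
linear part induces the identity of $\frh/\frp$, and $U_{kj}U_{ji}=U_{ki}$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{t:general} to the identity map
$\fra_i\oplus\frp\to\fra_j\oplus\frp$ and $E'=E$.
\end{proof}

Let $C$ be a submanifold of a Poisson manifold $(X,\pi)$, and $\frh$ the
Schouten Lie algebra of multivector fields on the formal neighbourhood of $C$.
Let $\frp$ be the kernel of the canonical map $\frh\to\Gamma(\Lambda NC)[1]$.
A tubular neighbourhood makes $\frh$ a V-algebra, with the vertical, fibrewise
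constant multivector fields as abelian complement of $\frp$; see
\cite[\S4.1]{CS}. Neither $\frp$ nor $E=[\pi,\cdot]$ depends on this choice.
So Corollary~\ref{c:complement} shows that different tubular neighbourhoods
give isomorphic $L_\infty$-algebras, which is \cite[Theorem~4.3]{CS}. The
isomorphisms involve no choice of isotopy and satisfy the cocycle condition.

\appendix

\section*{Appendix. The uniqueness hypothesis}

Suppose we know only that solutions of \eqref{e:cauchy} with $\lambda_0=0$
vanish on $[0,1]$. The argument of subsection~\ref{s:flows} still gives
$\phi_t(\frp)\subset\frp$. If $\fra_t$ is defined, that is, if
$\phi_t\hat E\phi_t^{-1}$ preserves $\frp$, then Theorem~\ref{t:general} still
gives
\[
Q_{E_t}U_{\phi_t}=U_{\phi_t}Q_E,
\]
the identity with which the proof in \cite{CS} ends. However, $U_{\phi_t}$ is
invertible only if $\phi_t(\frp)=\frp$. Indeed, $\phi_tz\in\frp$ implies
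$U_{\phi_t}(\Pi z)=\Pi\phi_tz=0$, so injectivity forces $z\in\frp$. Without
this equality there may be no isomorphism at all.

\begin{Example*}
Let $\frh=C^\infty(\R)\oplus C^\infty(\R)\theta$, with $|\theta|=1$ and zero
bracket, and let $\frp$ consist of the elements vanishing on $[0,\infty)$. By
Seeley's theorem \cite{Se}, the restriction map
$C^\infty(\R)\to C^\infty([0,\infty))$ has a linear right inverse which is
continuous for the usual Fr\'echet topologies. Its image, taken in both
degrees, is a complement $\fra$ of $\frp$ with continuous projection $\Pi$. We
identify elements of $\fra$ with their restrictions to $[0,\infty)$.

Let $u$ be the coordinate on $\R$. The derivation $m_t=\partial_u$ preserves
$\frp$ and has the flow $(\phi_tf)(u)=f(u+t)$. Equation \eqref{e:cauchy} reads
$\partial_t\lambda=\partial_u\lambda$ for $u\ge0$. Its solutions satisfy
$\lambda_t(u)=\lambda_0(u+t)$, so $\lambda_0=0$ implies $\lambda_t=0$ for all
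$t\in[0,1]$.

Choose a smooth function $g\neq0$ supported in $(0,1)$. Let $P=0$ and let
$\hat E$ be multiplication by $g\theta$. Then $E_t$ is multiplication by
$g(u+t)\theta$, which preserves $\frp$ and has square zero. The only bracket
of $\fra_t$ is the unary one, multiplication by $g(u+t)\theta$ on
$[0,\infty)$. Hence $Q_{E_0}\neq0$ while $Q_{E_1}=0$, and $\fra_0$ is not
isomorphic to $\fra_1$.
\end{Example*}

The equality $\phi_t(\frp)=\frp$, recorded in \cite{CS} before the statement
of the theorem, must therefore be counted among its hypotheses, or be secured
by uniqueness at every initial time. Theorem~\ref{t:analytic} covers both
readings.

\begin{thebibliography}{99}

\bibitem{Ba1} R.~Bandiera, \emph{Nonabelian higher derived brackets},
J. Pure Appl. Algebra \textbf{219} (2015), 3292--3313; arXiv:1304.4097.

\bibitem{Ba2} R.~Bandiera, \emph{Formality of Kapranov's brackets in K\"ahler
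geometry via pre-Lie deformation theory}, arXiv:1307.8066.

\bibitem{Bl} R.~J.~Blattner, \emph{Induced and produced representations of Lie
algebras}, Trans. Amer. Math. Soc. \textbf{144} (1969), 457--474.

\bibitem{Bo} M.~Bordemann, \emph{An unabelian version of the Voronov higher
bracket construction}, Georgian Math. J. \textbf{22} (2015), 189--204.

\bibitem{CF} A.~S.~Cattaneo and G.~Felder, \emph{Relative formality theorem
and quantisation of coisotropic submanifolds}, Adv. Math. \textbf{208} (2007),
521--548.

\bibitem{CS} A.~S.~Cattaneo and F.~Sch\"atz, \emph{Equivalences of higher
derived brackets}, J. Pure Appl. Algebra \textbf{212} (2008), 2450--2460;
arXiv:0704.1403.

\bibitem{Dr} J.~Draisma, \emph{Transitive Lie algebras of vector fields---an
overview}, arXiv:1107.2836.

\bibitem{GS} V.~W.~Guillemin and S.~Sternberg, \emph{An algebraic model of
transitive differential geometry}, Bull. Amer. Math. Soc. \textbf{70} (1964),
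16--47.

\bibitem{OP} Y.-G.~Oh and J.-S.~Park, \emph{Deformations of coisotropic
submanifolds and strong homotopy Lie algebroids}, Invent. Math. \textbf{161}
(2005), 287--360.

\bibitem{OG} J.-M.~Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a
pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\bibitem{Se} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in
a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{V1} Th.~Voronov, \emph{Higher derived brackets and homotopy
algebras}, J. Pure Appl. Algebra \textbf{202} (2005), 133--153.

\bibitem{V2} Th.~Voronov, \emph{Higher derived brackets for arbitrary
derivations}, Travaux Math. \textbf{16} (2005), 163--186; arXiv:math/0412202.

\end{thebibliography}

\end{document}
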